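\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}

\title{A short elementary solution of the Duffin--Schaeffer problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Duffin--Schaeffer problem asks for which functions $\psi\geq 0$ almost every real $x$ satisfies $|x-a/n|<\psi(n)/n$ for infinitely many reduced fractions $a/n$. Aistleitner showed that the divergence of $\sum \psi(n)\varphi(n)/(n(\log\log n)^{\varepsilon})$ is sufficient, and Koukoulopoulos and Maynard removed the logarithmic factor. We give a short proof of both theorems from first principles. It needs no zero-one law, no estimates for GCD sums, no sieve beyond inclusion-exclusion, and nothing about the distribution of primes or the anatomy of integers. The same argument gives the variance bound of Koukoulopoulos, Maynard and Yang.
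\end{abstract}

\maketitle

\section{Introduction and statement of results}

Given a function $\psi:\mathbb{N}\to[0,\infty)$, consider the subsets
$$
\mathcal{E}_n=\bigcup_{\substack{1\leq a\leq n\\ \gcd(a,n)=1}}\left(\frac{a-\psi(n)}{n},\frac{a+\psi(n)}{n}\right),\qquad n\geq 1,
$$
of $\mathbb{R}/\mathbb{Z}$, and let $W(\psi)=\limsup \mathcal{E}_n$.\footnote{Notation: $\lambda$ is Lebesgue measure, $\varphi$ is Euler's function, $[m,n]$ is the least common multiple, $p$ is always a prime, and $v_p$ is the $p$-adic valuation. We read $\log x$ as $\max(1,\log x)$. Constants implied by $\ll$ and $O$ depend only on the parameter $\eta$ fixed in Section \ref{sec_aux}.} If $W(\psi)$ has positive measure, then the Borel--Cantelli lemma forces
\begin{equation}\label{div}
\sum_{n=1}^\infty\frac{\psi(n)\varphi(n)}{n}=\infty .
\end{equation}
Duffin and Schaeffer \cite{ds} conjectured in 1941 that \eqref{div} in turn implies $\lambda(W(\psi))=1$. Gallagher \cite{gall} showed that this measure is always $0$ or $1$, and Vaaler \cite{vaa}, extending work of Erd\H{o}s, settled the case where $n\psi(n)$ is bounded.

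The difficulty lies in the correlations between the sets $\mathcal{E}_n$. Pollington and Vaughan \cite{pv} bounded them in terms of
\begin{equation}\label{ddef}
D(m,n)=[m,n]\max\left(\frac{\psi(m)}{m},\frac{\psi(n)}{n}\right).
\end{equation}
Their bound allows $\mathcal{E}_m\cap\mathcal{E}_n$ to be abnormally large when many primes $p>D(m,n)$ satisfy $v_p(m)\neq v_p(n)$. The task is to show that such pairs $m,n$ are rare, whatever $\psi$ is.

\subsection{Extra divergence}

One line of research replaced \eqref{div} by a stronger divergence hypothesis. It began with Haynes, Pollington and Velani \cite{hpv}, continued in \cite{bhhv} and \cite{almtz}, and led to the following result, which is the main theorem of Aistleitner's paper \cite{aist}.

\begin{thm}\label{th1}
If $\psi:\mathbb{N}\to[0,\infty)$ satisfies
$$
\sum_{n=1}^\infty\frac{\psi(n)\varphi(n)}{n(\log\log n)^\varepsilon}=\infty
$$
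for some $\varepsilon>0$, then $\lambda(W(\psi))=1$.
\end{thm}

Our aim is a simple, self-contained proof of this theorem.

\subsection{Plain divergence}

The argument has no use for the extra factor, so it also proves the theorem of Koukoulopoulos and Maynard \cite{km}. This covers the ``slow divergence'' theorems of \cite{aist} as well.

\begin{thm}\label{th2}
If $\psi:\mathbb{N}\to[0,\infty)$ satisfies \eqref{div}, then $\lambda(W(\psi))=1$.
\end{thm}

We obtain Theorem \ref{th2} from the variance bound \eqref{var} below. For $\psi\leq 1/2$ that bound is due to Koukoulopoulos, Maynard and Yang \cite[Theorem 2]{kmy}, who improved on Aistleitner, Borda and Hauke \cite{abh}. Another proof was given by Vazquez \cite{vaz}. Thus the results are known, and our contribution is the proof.

\subsection{GCD sums, GCD graphs and minimal counterexamples}

The proof of Theorem \ref{th1} in \cite{aist} combines estimates for GCD sums with the results of \cite{almtz,gall,pv,vaa}. The proof of Theorem \ref{th2} in \cite{km} is a long iteration on ``GCD graphs''. Green and Walker \cite{gw} recast part of this iteration, for a model problem, as the study of a minimal counterexample. Hauke, Vazquez and Walker \cite{hvw} developed their method into the simplest earlier proof of Theorem \ref{th2} known to us.

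That proof first shows that the $p$-adic valuations in a minimal counterexample are concentrated. It then regularizes the counterexample, and refutes it by a computation based on two lemmas on the anatomy of integers. The passage to Theorem \ref{th2} follows \cite[Section 5]{km}, and uses the sieve bound of \cite{pv}, a separate theorem of \cite{pv} for large values of $\psi$, and Gallagher's law.

We keep the first of these steps. The minimal counterexample, the removal of one prime by rescaling, and Lemma \ref{lemma_conc} are adapted from \cite[Sections 2 and 3]{gw} and \cite[Section 3]{hvw}, and go back in substance to \cite{km}. Three observations replace the other steps.

\begin{itemize}
\item The error in the overlap of two sets is controlled by a single multiplicative weight $F(m,n)$ times a negative power of $D(m,n)$. We count overlaps as in \cite{pv,abh} and use inclusion-exclusion as in \cite[Section 5]{kmy}, but apply Rankin's trick instead of truncating the set of primes. The estimate holds for all pairs and all sizes of $\psi$, so no case distinctions remain. Its main term has constant $1$, so no zero-one law is needed.

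\item In a minimal counterexample, $v_p(m)\neq v_p(n)$ has probability $O(1/p)$, just as for random integers. Hence the weight is automatically bounded on most pairs. This makes anatomical lemmas unnecessary.

\item What is left is an unweighted sum over structured pairs. We bound it in a few lines by charging each pair to one of its two members. This replaces the regularization and the computation behind \cite[Proposition 2.2]{hvw}, from which we retain the use of the identity $\sum_{d\mid n}\varphi(d)=n$.
\end{itemize}

None of the cited results is used in what follows.

\section{Auxiliary results}\label{sec_aux}

Fix $\eta\in(0,1/2)$ and put $s=1/2+\eta$. Any one value, say $\eta=1/4$, is enough for Theorems \ref{th1} and \ref{th2}. Write $\Delta_n=\psi(n)/n$, and let
$$
f_n(x)=\#\big\{a\in\mathbb{Z}:\ \gcd(a,n)=1,\ |x-a/n|<\Delta_n\big\}.
$$
This function is bounded, has period $1$, and is positive exactly on $\mathcal{E}_n$. Its mean value is
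$$
\mu_n=\int_0^1 f_n(x)\,dx=2\varphi(n)\Delta_n .
$$
Our weight is
$$
F(m,n)=\prod_{p:\ v_p(m)\neq v_p(n)}\big(1+4p^{-\eta}\big).
$$

\begin{lemma}\label{lemma_overlap}
Suppose that $\psi(m)\psi(n)>0$, and let $D=D(m,n)$ be as in \eqref{ddef}. Then
$$
\int_0^1 f_mf_n\,dx\leq \one_{m=n}\,\mu_n+\mu_m\mu_n+O\big(\one_{D>1/2}\,D^{\eta-1}F(m,n)\,\mu_m\mu_n\big).
$$
\end{lemma}

The other three lemmas serve to sum the error term. Let $\alpha,\beta:\mathbb{N}\to[0,\infty)$ be finitely supported; in the application both will be multiples of $n\mapsto\Delta_n$ on an initial segment. Put $\|\alpha\|=\sum_m\varphi(m)\alpha(m)$. The \emph{mass} of an ordered pair $m,n$ is
$$
M(m,n)=\varphi(m)\alpha(m)\,\varphi(n)\beta(n),
$$
so that all pairs together have mass $\|\alpha\|\|\beta\|$. We call a pair \emph{admissible} if its mass is positive and
$$
[m,n]\max\big(\alpha(m),\beta(n)\big)\leq 1 .
$$
We call it \emph{centred at} $K\in\mathbb{N}$ if $v_p(K)\in\{v_p(m),v_p(n)\}$ for every prime $p$.

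\begin{lemma}\label{lemma_centred}
For every $K\in\mathbb{N}$, the admissible pairs centred at $K$ have total mass at most $2(\|\alpha\|\|\beta\|)^{s}$.
\end{lemma}

The next lemma will produce a centre, one prime at a time. It is a variant of \cite[Lemma 2.1]{gw}. Its first conclusion is only implicit there, and is what allows us to discard the weight.

\begin{lemma}\label{lemma_conc}
Let $p$ be a prime and let $0<w\leq 5$. Let $(x_i)_{i\geq0}$ and $(y_j)_{j\geq0}$ be finitely supported non-negative sequences, each with sum $1$. Suppose that $I,J$ are random non-negative integers such that
$$
\PP(I=i,\,J=j)\leq w^{\one_{i\neq j}}\,p^{-(1-s)|i-j|}\,(x_iy_j)^s\qquad\text{for all } i,j\geq 0 .
$$
Then there is an integer $k\geq0$ such that
$$
\PP(I\neq J)\ll \frac wp\qquad\text{and}\qquad \PP(I\neq k,\ J\neq k)\ll\left(\frac wp\right)^{1+2\eta}.
$$
\end{lemma}

\begin{lemma}\label{lemma_main}
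For all finitely supported $\alpha,\beta:\mathbb{N}\to[0,\infty)$,
$$
\sum_{m,n\ \mathrm{admissible}}M(m,n)F(m,n)\ll(\|\alpha\|\|\beta\|)^{s}.
$$
\end{lemma}

Lemma \ref{lemma_main} plays the role of \cite[Theorem 1.7]{hvw}. It says that Lemma \ref{lemma_centred} survives, up to a constant, when we drop the centre and insert the weight.

We prove Lemma \ref{lemma_overlap} in Section \ref{sec_overlap}, Lemmas \ref{lemma_centred}--\ref{lemma_main} in Section \ref{sec_main}, and the theorems in Section \ref{sec_thm}.

\section{Proof of Lemma \ref{lemma_overlap}}\label{sec_overlap}

Put $q=[m,n]$, $t_0=|\Delta_m-\Delta_n|$ and $t_1=\Delta_m+\Delta_n$, and note that $qt_1\leq 2D$. Two intervals of radii $\Delta_m$ and $\Delta_n$ whose midpoints differ by $z$ intersect in a set of length
$$
h(z)=\int_{t_0}^{t_1}\one_{|z|\leq t}\,dt .
$$
By periodicity it follows that
\begin{equation}\label{unfold}
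\int_0^1f_mf_n\,dx=\sum_{\substack{1\leq a\leq m\\ \gcd(a,m)=1}}\ \sum_{\substack{b\in\mathbb{Z}\\ \gcd(b,n)=1}}h\left(\frac am-\frac bn\right)=\sum_{j\in\mathbb{Z}}r(j)\,h\left(\frac jq\right),
\end{equation}
where $r(j)=r(-j)$ counts the pairs of reduced residues $a\bmod m$ and $b\bmod n$ with
$$
a\,\frac qm-b\,\frac qn\equiv j\pmod q .
$$
Since $r(0)=\one_{m=n}\varphi(n)$, the term $j=0$ equals $\one_{m=n}\mu_n$. If $D\leq1/2$, then $t_1\leq 1/q$, all other terms vanish, and we are done.

In general, the Chinese remainder theorem expresses $r(j)$ as a product of local counts, one for each $p\mid q$. Let $\ell=v_p(q)$ and $\ell'=\min(v_p(m),v_p(n))$. If $\ell'<\ell$, then one term on the left of the congruence runs through the units modulo $p^\ell$ and the other is divisible by $p$, so the local count is $\varphi(p^{\ell'})(1-\one_{p\mid j})$. If $\ell'=\ell$, we are writing $j$ as a difference of two units modulo $p^\ell$, which can be done in $p^{\ell-1}(p-2+\one_{p\mid j})$ ways. Therefore
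\begin{equation}\label{rformula}
\frac{q\,r(j)}{\varphi(m)\varphi(n)}=\prod_{\substack{p\mid q\\ v_p(m)\neq v_p(n)}}\frac{p\,(1-\one_{p\mid j})}{p-1}\prod_{\substack{p\mid q\\ v_p(m)=v_p(n)}}\frac{p\,(p-2+\one_{p\mid j})}{(p-1)^2}=\sum_{d}c(d)\one_{d\mid j},
\end{equation}
where the last sum, over the square-free divisors $d$ of $q$, comes from multiplying out.

If each $\one_{p\mid j}$ in \eqref{rformula} is replaced by $1/p$, then every factor becomes $1$. Hence $\sum_d c(d)/d=1$. In the same way,
$$
\sum_d\frac{|c(d)|}{d^{\eta}}\leq\prod_{p:\ v_p(m)\neq v_p(n)}\frac{p\,(1+p^{-\eta})}{p-1}\ \prod_p\left(1+\frac{p^{1-\eta}}{(p-1)^2}\right)\ll F(m,n),
$$
because each factor of the first product is at most $1+4p^{-\eta}$ and the second product converges. As $0\leq z-\lfloor z\rfloor\leq z^\eta$ for all $z\geq0$, we get for all $y\geq0$ that
$$
\frac{q}{\varphi(m)\varphi(n)}\sum_{1\leq j\leq y}r(j)=\sum_d c(d)\left\lfloor\frac yd\right\rfloor=y+O\big(y^\eta F(m,n)\big).
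$$
So the terms $j\neq0$ of \eqref{unfold} add up to
\begin{align*}
2\int_{t_0}^{t_1}\sum_{1\leq j\leq qt}r(j)\,dt&=\frac{2\varphi(m)\varphi(n)}{q}\int_{t_0}^{t_1}\Big(qt+O\big(D^\eta F(m,n)\big)\Big)\,dt\\
&=\mu_m\mu_n\Big(1+O\big(D^{\eta-1}F(m,n)\big)\Big).
\end{align*}
In the last step we used $t_1^2-t_0^2=4\Delta_m\Delta_n$ and $(t_1-t_0)/q=2\Delta_m\Delta_n/D$. \qed

\section{Proofs of Lemmas \ref{lemma_centred}--\ref{lemma_main}}\label{sec_main}

\begin{proof}[Proof of Lemma \ref{lemma_centred}]
We may assume that $X=\|\alpha\|\|\beta\|$ is positive. Put $u(m)=[m,K]/K$, so that $m\mid Ku(m)$. A pair centred at $K$ satisfies
$$
[m,n]=Ku(m)u(n).
$$
Indeed, if for instance $v_p(m)=v_p(K)$, then both sides have valuation $\max(v_p(K),v_p(n))$.

Let $\kappa=(\|\alpha\|/\|\beta\|)^{1/2}$. We charge an admissible pair $m,n$ centred at $K$ to its second member if
$$
u(m)\alpha(m)\leq\kappa\,u(n)\beta(n),
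$$
and to its first member otherwise. Fix $n$ with $\beta(n)>0$, and write $\tau=u(n)\beta(n)$. If the pair $m,n$ is charged to its second member, then $\alpha(m)\leq\kappa\tau/u(m)$, and admissibility gives $Ku(m)\tau=[m,n]\beta(n)\leq1$. Sorting these $m$ by the value $u=u(m)$, we find that
$$
\sum_m\varphi(m)\alpha(m)\leq\sum_{1\leq u\leq 1/(K\tau)}\frac{\kappa\tau}{u}\sum_{m\mid Ku}\varphi(m)=\sum_{1\leq u\leq 1/(K\tau)}\kappa K\tau\leq\kappa .
$$
Multiplying by $\varphi(n)\beta(n)$ and summing over $n$ shows that the pairs charged to their second member have mass at most $\kappa\|\beta\|=X^{1/2}$. By symmetry the others have mass at most $\kappa^{-1}\|\alpha\|=X^{1/2}$. The total mass is also at most $X$, and $\min(X,2X^{1/2})\leq 2X^s$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma_conc}]
Choose $k$ so that $x_ky_k$ is maximal, and write $x_ky_k=1-\delta$. By Cauchy--Schwarz,
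\begin{equation}\label{diag}
\PP(I=J)\leq\sum_i(x_iy_i)^{1/2+\eta}\leq(1-\delta)^\eta\sum_i\sqrt{x_iy_i}\leq1-\eta\delta .
\end{equation}
Since $x_k,y_k\geq1-\delta$, the sums $\sum_{i\neq k}x_i$ and $\sum_{j\neq k}y_j$ are at most $\delta$. Using $2s>1$ and Cauchy--Schwarz again, we obtain for every $d\in\mathbb{Z}$ that
\begin{equation}\label{offcross}
\sum_{\substack{i-j=d\\ i,j\neq k}}(x_iy_j)^s\leq\Bigg(\sum_{\substack{i-j=d\\ i,j\neq k}}\sqrt{x_iy_j}\Bigg)^{2s}\leq\delta^{2s}.
\end{equation}
As $\sum_{d\neq0}p^{-(1-s)|d|}\ll p^{-(1-s)}$, summing over $d$ gives $\PP(I\neq k,\,J\neq k)\ll\delta^{2s}$.

For $d\neq0$, dropping the condition $i,j\neq k$ on the left of \eqref{offcross} adds at most two terms, each at most $\delta^s$. Together with \eqref{diag} and $w\leq 5$, this yields
$$
\eta\delta\leq\PP(I\neq J)\leq 3\delta^s w\sum_{d\neq0}p^{-(1-s)|d|}\ll\delta^s\left(\frac wp\right)^{1-s}.
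$$
Hence $\delta\ll w/p$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma_main}]
We first lower the weight at the small primes, so that they need no separate treatment. Let $P\geq 2$ be a large constant, to be chosen in terms of $\eta$ alone, and put
$$
w_p=\begin{cases}1/P,& p\leq P,\\ 1+4p^{-\eta},& p>P,\end{cases}
\qquad\qquad G(m,n)=\prod_{p:\ v_p(m)\neq v_p(n)}w_p .
$$
Then $F\leq(5P)^PG$, so it is enough to show that
\begin{equation}\label{claim}
B(\alpha,\beta):=\sum_{m,n\ \mathrm{admissible}}M(m,n)G(m,n)\leq12\,(\|\alpha\|\|\beta\|)^s .
\end{equation}

Suppose that \eqref{claim} is false. Choose a counterexample $\alpha,\beta$ for which the set $\mathcal{P}$ of primes dividing some element of either support has as few elements as possible. Pick a random admissible pair $m,n$, each with probability $M(m,n)G(m,n)/B(\alpha,\beta)$.

Fix $p\in\mathcal{P}$. Let $x_i$ be the proportion of the sum $\|\alpha\|$ that comes from integers of $p$-adic valuation $i$, and define $y_j$ likewise from $\beta$. Given $i,j\geq0$, put $\ell=\max(i,j)$ and
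$$
\alpha'(a)=\one_{p\nmid a}\,p^\ell\alpha(p^ia),\qquad \beta'(b)=\one_{p\nmid b}\,p^\ell\beta(p^jb),\qquad \gamma=\frac{\varphi(p^i)\varphi(p^j)}{p^{2\ell}}\leq p^{-|i-j|}.
$$
For $p\nmid ab$ we have $[p^ia,p^jb]=p^\ell[a,b]$. So the pair $p^ia,p^jb$ is admissible for $\alpha,\beta$ exactly when the pair $a,b$ is admissible for $\alpha',\beta'$. Moreover, the mass of the first pair is always $\gamma$ times the mass of the second. It follows that
$$
\PP\big(v_p(m)=i,\ v_p(n)=j\big)=w_p^{\one_{i\neq j}}\,\frac{\gamma\,B(\alpha',\beta')}{B(\alpha,\beta)}
\qquad\text{and}\qquad
\gamma\,\|\alpha'\|\|\beta'\|=x_iy_j\,\|\alpha\|\|\beta\| .
$$
The supports of $\alpha',\beta'$ involve only primes from $\mathcal{P}\setminus\{p\}$. Thus \eqref{claim} holds for $\alpha',\beta'$, while it fails for $\alpha,\beta$. Consequently
$$
\PP\big(v_p(m)=i,\ v_p(n)=j\big)\leq w_p^{\one_{i\neq j}}\,\gamma^{1-s}(x_iy_j)^s\leq w_p^{\one_{i\neq j}}\,p^{-(1-s)|i-j|}(x_iy_j)^s .
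$$
So Lemma \ref{lemma_conc} applies to $I=v_p(m)$ and $J=v_p(n)$. Let $k_p$ be the integer it provides.

Put $K=\prod_{p\in\mathcal{P}}p^{k_p}$, with $K=1$ if $\mathcal{P}$ is empty. Primes outside $\mathcal{P}$ divide none of $m,n,K$, so the second conclusion of Lemma \ref{lemma_conc} gives
\begin{equation}\label{bad1}
\PP(\text{the pair is not centred at }K)\ll\sum_p\left(\frac{w_p}{p}\right)^{1+2\eta}\ll P^{-2\eta}.
\end{equation}
Next, $\log_e G(m,n)$ is at most the sum of $4p^{-\eta}$ over the primes $p>P$ with $v_p(m)\neq v_p(n)$, where $\log_e$ is the ordinary natural logarithm. If $G(m,n)>3$, then this sum exceeds $1$. By Markov's inequality and the first conclusion of Lemma \ref{lemma_conc},
\begin{equation}\label{bad2}
\PP\big(G(m,n)>3\big)\leq\sum_{p>P}4p^{-\eta}\,\PP\big(v_p(m)\neq v_p(n)\big)\ll\sum_{p>P}p^{-1-\eta}\ll P^{-\eta}.
\end{equation}

The constants in \eqref{bad1} and \eqref{bad2} do not depend on $P$, $\alpha$ or $\beta$. We may therefore fix $P=P(\eta)$ at the outset so that the two probabilities add up to at most $1/2$. Then at least half of $B(\alpha,\beta)$ comes from admissible pairs that are centred at $K$ and have $G(m,n)\leq3$. By Lemma \ref{lemma_centred},
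$$
\tfrac12B(\alpha,\beta)\leq3\cdot2\,(\|\alpha\|\|\beta\|)^s .
$$
So $\alpha,\beta$ satisfy \eqref{claim}, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{th1} and \ref{th2}}\label{sec_thm}

The hypothesis of Theorem \ref{th1} implies \eqref{div}, so it suffices to prove Theorem \ref{th2}. Write
$$
S_N=\sum_{n\leq N}f_n\qquad\text{and}\qquad\Psi_N=\sum_{n\leq N}\mu_n=\int_0^1S_N\,dx .
$$
For an integer $k\geq0$ we apply Lemma \ref{lemma_main} with $\alpha(n)=\beta(n)=\one_{n\leq N}\,2^{-k}\Delta_n$. Then $\|\alpha\|=\|\beta\|=2^{-k-1}\Psi_N$, and a pair of positive mass is admissible exactly when $D(m,n)\leq2^k$. Hence
$$
\sum_{\substack{m,n\leq N\\ D(m,n)\leq2^k}}F(m,n)\,\mu_m\mu_n\ll4^{k}\big(2^{-k}\Psi_N\big)^{1+2\eta}=2^{k(1-2\eta)}\,\Psi_N^{1+2\eta}.
$$
Now sum Lemma \ref{lemma_overlap} over all $m,n\leq N$ in the support of $\psi$. Grouped according to the ranges $2^{k-1}<D(m,n)\leq2^k$, the error terms contribute
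$$
\ll\sum_{k\geq0}2^{k(\eta-1)}\,2^{k(1-2\eta)}\,\Psi_N^{1+2\eta}=\sum_{k\geq0}2^{-k\eta}\,\Psi_N^{1+2\eta}\ll\Psi_N^{1+2\eta}.
$$
The other terms contribute $\Psi_N+\Psi_N^2$, and so
\begin{equation}\label{var}
\int_0^1(S_N-\Psi_N)^2\,dx=\int_0^1S_N^2\,dx-\Psi_N^2\leq\Psi_N+O\big(\Psi_N^{1+2\eta}\big).
\end{equation}

By \eqref{div} we have $\Psi_N\to\infty$. Fix $R\in\mathbb{N}$. Once $\Psi_N>R$, Chebyshev's inequality and \eqref{var} give
$$
\lambda\Big(\Big\{x\in[0,1]:\ \sum_{n=1}^\infty f_n(x)\leq R\Big\}\Big)\leq\lambda\big(\{x\in[0,1]:\ S_N(x)\leq R\}\big)\ll\frac{\Psi_N^{1+2\eta}}{(\Psi_N-R)^2}.
$$
The right-hand side tends to $0$ as $N\to\infty$, because $\eta<1/2$. Since $R$ was arbitrary, $\sum_nf_n(x)=\infty$ for almost all $x$. Each term of this series is finite, so for such $x$ infinitely many terms are positive. This means that $x\in W(\psi)$, and therefore $\lambda(W(\psi))=1$. \qed

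\end{document}
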